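# Conformality of Orbifold Gauge Theories at Finite $N$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which gauge theories of D3-branes on ${\bf R}^6/\Gamma$ have a weakly coupled line of fixed points at finite $N$. For every finite $\Gamma\subset SU(4)$, Abelian or not, and any number $n\geq2$ of copies of the regular representation, a fixed line with all gauge couplings of the same order exists if and only if $\Gamma$ preserves supersymmetry. For ${\cal N}=0$ we prove that a certain combination of the two-loop gauge and one-loop Yukawa $\beta$-functions is strictly positive. The bound is exact in $N$, and it holds for arbitrary gauge couplings, arbitrary baryon number conserving Yukawa couplings and any scalar potential. For ${\cal N}\geq1$ we construct the fixed line to all orders in perturbation theory and show that its direction differs from that of the orbifold couplings by $O(1/N^2)$.

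## 1. Introduction

In 't Hooft's large $N$ limit [1] two gauge theories with different field content can have the same planar diagrams. The orbifolds of ${\cal N}=4$ Yang-Mills theory [2,3] are the standard example. Bershadsky, Kakushadze and Vafa [4] showed with world-sheet methods that their planar $\beta$-functions vanish to all orders, and a field theory proof was given in [5]. Finite $N$ was left open in [4]. A heuristic argument was offered that the ${\cal N}=1$ theories stay conformal after the couplings are shifted by $O(1/N^2)$, and no conclusion was reached for ${\cal N}=0$.

For ${\cal N}=1$, conformality at finite $N$ has long been expected from the counting argument of Leigh and Strassler [6], see for instance [7]. Families of Abelian orbifolds have been analyzed in [8,9,10], and the non-Abelian candidates were catalogued in [11]. Counting equations does not by itself produce a solution. The general criterion of [12] requires one to solve the one-loop equations first, and for a general $\Gamma$ this is the step we have to supply.

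For ${\cal N}=0$ the strongest result known to us is that of Dymarsky, Klebanov and Roiban [13] (see also [14]). They work at $N=\infty$, with the single-trace couplings at their orbifold values, and show that some double-trace coupling has no real fixed point. This does not address other values of the gauge and Yukawa couplings, or the small values of $N$ of interest in [7]. At finite $N$ the two-loop gauge $\beta$-function has been found to be non-zero in examples: the type 0 theory [15], and a class of ${\bf Z}_k$ orbifolds with one common gauge coupling and one common Yukawa coupling [16].

In this paper we treat all $\Gamma$ at finite $N$ and let all the couplings vary independently. Let $N=n|\Gamma|$ with $n\geq2$. We prove the following statement.

*The orbifold gauge theory has a perturbative line of fixed points, with all gauge couplings non-zero at leading order, if and only if $\Gamma$ is conjugate to a subgroup of $SU(3)$.*

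Our only restriction is that the Yukawa couplings conserve the baryon numbers of the quiver. This is automatic for $n\geq4$, and it holds for the D-brane couplings at every $n$.

The "only if" part follows from an inequality. Let $g_i$ be the coupling of the $i$-th gauge factor, $d_i$ the dimension of that factor, and $\beta_i$ its two-loop $\beta$-function. Let $\beta^I$ be the one-loop $\beta$-function of the Yukawa matrix $Y^I$, and set $\kappa=16\pi^2$. We show that in every ${\cal N}=0$ orbifold, for all values of the couplings,

$$
F\equiv \kappa\,{\rm Tr}\,(Y^{I\dagger}\beta^I)+6\kappa^2\sum_i d_i\,\frac{\beta_i}{g_i}\ \geq\ 24\,(n^2-1)\,g_0^4 , \tag{1.1}
$$

where $g_0$ belongs to the trivial representation of $\Gamma$.

We start from an observation made in the study of finite theories with a simple gauge group (see [17], and section 2 of [18] with the references given there). In our notation it says that $F$ is a sum of squares plus a supertrace of Casimirs. For a product group this is not enough, because the supertrace can become negative, and of order $N^2$, when the gauge couplings differ. The new idea is that conservation of baryon number forces the squares to be large in just that situation. An inequality for characters of $SU(4)$ shows that they always win. What remains is of relative order $1/N^2$, and we fix its sign by a lemma on representations of finite subgroups of $SU(4)$.

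For the "if" part we use the Kempf-Ness theorem [19]. It turns the one-loop equations into a property of the superpotential which does not depend on $N$, so that the planar result of [4] gives a solution at every $N$.

Section 2 defines the theories and proves the two group-theoretic facts. Section 3 proves (1.1), and section 4 constructs the supersymmetric fixed lines. In section 5 we compare with the genus expansion and describe what remains open.

## 2. Setup

Let $\Gamma$ be a finite subgroup of $SU(4)=Spin(6)$, with irreducible representations ${\bf r}_i$ of dimension $n_i$ and character $\chi_i$. We take ${\bf r}_0$ to be trivial. The Chan-Paton factors form $n\geq2$ copies of the regular representation. As in [4] we remove the $U(1)$ gauge fields and the neutral matter, so the gauge group is

$$
\prod_i SU(N_i),\qquad N_i=nn_i,\qquad d_i=N_i^2-1 .
$$

Write ${\bf 4}\otimes{\bf r}_i=\oplus_j a_{ij}{\bf r}_j$ and ${\bf 6}\otimes{\bf r}_i=\oplus_j b_{ij}{\bf r}_j$. There are $a_{ij}$ Weyl fermions and $b_{ij}=b_{ji}$ scalars in $({\bf N}_i,\overline{\bf N}_j)$ [3]. The $(j,i)$ scalars are the conjugates of the $(i,j)$ scalars. For $i=j$ the fields are traceless adjoints, and the scalars are real. Counting dimensions gives

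$$
\sum_j a_{ij}N_j=\sum_j a_{ji}N_j=4N_i,\qquad \sum_j b_{ij}N_j=6N_i . \tag{2.1}
$$

We collect all Weyl fermions into $\psi$ and all real scalars into $\phi^I$. The interactions are independent gauge couplings $g_i$, a Yukawa term $-\frac12\phi^I\,\psi^TY^I\psi+{\rm h.c.}$ with symmetric matrices $Y^I$, and an arbitrary gauge invariant quartic potential with couplings $\lambda$.

The $Y^I$ are required to be invariant under the gauge group and under the baryon numbers $U(1)\subset U(N_i)$, and are otherwise arbitrary. The $i$-th baryon number of a gauge invariant cubic term is a multiple of $N_i$ and is at most 3 in absolute value. So for $n\geq4$ we are allowing the most general Yukawa couplings.

By a *fixed line* we mean formal power series

$$
g_i=t\,\hat g_i+O(t^2),\qquad Y^I=t\,\hat Y^I+O(t^2),\qquad \lambda=O(t^2), \tag{2.2}
$$

with some $\hat g_i\neq0$, on which the $\beta$-functions of all these couplings vanish.

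Three matrices will appear repeatedly:

$$
A=2+b-a-a^T,\qquad B=a-a^T,\qquad K=4(8-a-a^T)+2(6-b) . \tag{2.3}
$$

As $h$ runs over the conjugacy classes of $\Gamma$, that is, over the twisted sectors, the vectors $\chi_i(h)$ form an orthogonal basis. They are eigenvectors of $a$, $a^T$ and $b$ with eigenvalues $\chi_{\bf 4}(h)$, $\overline{\chi_{\bf 4}(h)}$ and $\chi_{\bf 6}(h)$. We write $A(h)$, $B(h)$, $K(h)$ for the eigenvalues of (2.3). Since ${\bf 6}=\Lambda^2{\bf 4}$ and $\overline{\bf 4}=\Lambda^3{\bf 4}$,

$$
A(h)={\det}_{\bf 4}(1-h) . \tag{2.4}
$$

Thus $A=0$ for supersymmetric orbifolds. In general $A(h)$ can have either sign: it is $16$ for $h=-1$ and $-4$ for $h=i$. All three eigenvalues vanish at $h=1$, and $K(h)>0$ for $h\neq1$.

### 2.1. Twisted sectors

Here we show that every $h\neq1$ in $SU(4)$ satisfies

$$
\frac{144\,|B(h)|^2}{K(h)}+24A(h)\ \geq\ 8\,|A(h)| . \tag{2.5}
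$$

Let $h$ rotate three orthogonal planes of ${\bf R}^6$ by angles $v_1,v_2,v_3$. The angles can be chosen so that the eigenvalues of $h$ on the ${\bf 4}$ are $e^{i(\pm v_1\pm v_2\pm v_3)/2}$, with an even number of minus signs. Put $c_k=\cos(v_k/2)$, $s_k=\sin(v_k/2)$ and $p=s_1^2+s_2^2+s_3^2$. Then

$$
\chi_{\bf 4}+\overline{\chi_{\bf 4}}=8c_1c_2c_3,\qquad |B|^2=64\,s_1^2s_2^2s_3^2,\qquad \chi_{\bf 6}=6-4p .
$$

It follows that

$$
A=8-4p-8c_1c_2c_3=4(c_3-c_1c_2)^2-4s_1^2s_2^2,\qquad K=4A+24p . \tag{2.6}
$$

If $A\geq0$, then (2.5) is obvious. Suppose $A<0$. By (2.6) we have $|A|\leq4s_1^2s_2^2$, and the same holds for the other two pairs of indices. Multiply each of these three inequalities by the missing $s_k^2$ and add them:

$$
p\,|A|\leq12\,s_1^2s_2^2s_3^2=\tfrac{3}{16}|B|^2 .
$$

Also $0<K<24p$. Therefore $144|B|^2/K\geq6|B|^2/p\geq32|A|$, which gives (2.5).

### 2.2. Adjoint matter

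We also need the sign of the diagonal entries

$$
A_{ii}=2-2a_{ii}+b_{ii}=\frac1{|\Gamma|}\sum_{h\in\Gamma}|\chi_i(h)|^2\,{\det}_{\bf 4}(1-h) . \tag{2.7}
$$

At a node without adjoint fermions $A_{ii}\geq2$. The number $a_{00}$ counts invariant vectors in the ${\bf 4}$, so

$$
A_{00}\geq2\qquad\hbox{for every ${\cal N}=0$ orbifold.} \tag{2.8}
$$

For non-Abelian $\Gamma$ the other nodes can carry adjoint fermions even when ${\cal N}=0$. We now prove that nevertheless

$$
A_{ii}\geq0\qquad\hbox{for all $\Gamma$ and all $i$.} \tag{2.9}
$$

Let ${\cal E}^k$ be the $\Gamma$-invariant part of ${\rm End}({\bf r}_i)\otimes\Lambda^k{\bf C}^4$. Then $\dim{\cal E}^1=a_{ii}$ and $\dim{\cal E}^2=b_{ii}$. We multiply elements by combining the matrix product and the wedge product. The quadratic form $q(Z)={\rm tr}(Z\wedge Z)$ on ${\rm End}({\bf r}_i)\otimes\Lambda^2{\bf C}^4$ is invariant and non-degenerate, so it is non-degenerate on ${\cal E}^2$. For $X=\sum_\mu X_\mu e_\mu\in{\cal E}^1$ we have

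$$
X\wedge X=\sum_{\mu<\nu}[X_\mu,X_\nu]\,e_\mu\wedge e_\nu,\qquad
q(X\wedge X)=\epsilon^{\mu\nu\rho\sigma}\,{\rm tr}(X_\mu X_\nu X_\rho X_\sigma)=0 ,
$$

where the last equality uses cyclicity of the trace. By (2.1) $a_{ii}\leq4$, and we may assume $a_{ii}\geq1$. There are three cases.

(*i*) Suppose $a_{ii}=4$. Then $\chi_{\bf 4}\chi_i=4\chi_i$, so $\chi_i(h)=0$ for $h\neq1$. The sum in (2.7) vanishes.

(*ii*) Suppose $X\wedge X=0$ for some non-zero $X\in{\cal E}^1$. The $X_\mu$ commute, so they have a joint eigenvector. For $v\in{\bf C}^4$ let $R_v\subset{\bf r}_i$ be the joint eigenspace with eigenvalues $v_\mu$. Invariance of $X$ gives $hR_v=R_{hv}$, and irreducibility then gives ${\bf r}_i=\oplus_vR_v$. The subspace $R_0$ is invariant, and it is not all of ${\bf r}_i$ because $X\neq0$. Hence $R_0=0$. So $\chi_i(h)$ can be non-zero only if $h$ fixes some $v\neq0$, and in that case $\det_{\bf 4}(1-h)=0$. Again the sum in (2.7) vanishes.

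(*iii*) Otherwise $1\leq a_{ii}\leq3$, and $X\wedge X=0$ only for $X=0$. In particular $b_{ii}\geq1$. The polynomial map $X\mapsto X\wedge X$ sends ${\cal E}^1$ into the null cone of $q$, which has dimension $b_{ii}-1$. Every non-empty fiber of such a map has dimension at least $a_{ii}-(b_{ii}-1)$, while the fiber over zero is a point. Hence $b_{ii}\geq a_{ii}+1$, and $A_{ii}\geq3-a_{ii}\geq0$.

This proves (2.9).

## 3. Finite $N$ without supersymmetry

In this section we bound the quantity $F$ of (1.1) from below. No expansion in $1/N$ is made, and until subsection 3.3 the group $\Gamma$ is arbitrary.

### 3.1. Conditions for a fixed line

Let $C_i$ be $g_i^2$ times the quadratic Casimir of $SU(N_i)$, and let $C=\sum_iC_i$. We write ${\rm Tr}_F$, ${\rm Tr}_S$ and ${\rm Tr}_V$ for traces over Weyl fermions, real scalars and gauge bosons. In this section an unlabeled trace is over fermions. Define

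$$
P=Y^{I\dagger}Y^I,\qquad M_{IJ}={\rm Tr}\,(Y^{I\dagger}Y^J),\qquad {\rm Str}={\rm Tr}_S+2\,{\rm Tr}_V-2\,{\rm Tr}_F .
$$

By (2.1) the Dynkin indices of the fermions and of the scalars at node $i$ are $4N_i$ and $6N_i$. The one-loop gauge $\beta$-functions therefore vanish identically. With these indices the general formulas of [20] for the two-loop gauge and one-loop Yukawa $\beta$-functions become

$$
\kappa^2d_i\,\frac{\beta_i}{g_i}=4\,{\rm Tr}_V(C_iC)+2\,{\rm Tr}_F(C_iC)+2\,{\rm Tr}_S(C_iC)-{\rm Tr}\,(C_iP), \tag{3.1}
$$

$$
\kappa\beta^I=\tfrac12(P^TY^I+Y^IP)+2Y^JY^{I\dagger}Y^J+Y^J\,{\rm Re}\,M_{IJ}-3(C^TY^I+Y^IC) . \tag{3.2}
$$

The quartic couplings first enter at the next loop order. On a fixed line (2.2), the terms of order $t^5$ in the gauge $\beta$-functions and of order $t^3$ in the Yukawa $\beta$-functions are given by (3.1) and (3.2) at $(\hat g,\hat Y)$. *Every fixed line therefore has $F(\hat g,\hat Y)=0$.*

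We introduce the tensors familiar from [18],

$$
E=P-6C,\qquad S_{1234}=Y^I_{12}Y^I_{34}+Y^I_{13}Y^I_{24}+Y^I_{14}Y^I_{23},
$$

where the digits stand for fermion indices. The matrix $E$ is Hermitian and $S$ is totally symmetric. We have

$$
S_{1234}\,\overline{Y^I_{34}}=\big(M_{IJ}Y^J+2Y^JY^{I\dagger}Y^J\big)_{12},
$$

so (3.1) and (3.2) can be rewritten as

$$
\kappa^2d_i\,\frac{\beta_i}{g_i}=2\,{\rm Str}(C_iC)-{\rm Tr}\,(C_iE), \tag{3.3}
$$

$$
\kappa\beta^I_{12}=\tfrac12(E^TY^I+Y^IE)_{12}+S_{1234}\,\overline{Y^I_{34}}-i\,({\rm Im}\,M_{IJ})\,Y^J_{12} . \tag{3.4}
$$

Let $\|\cdot\|^2$ denote the sum of the squared moduli of the components of a tensor. Contracting (3.4) with $\overline{Y^I_{12}}$ gives ${\rm Tr}(EP)+\frac13\|S\|^2+\|{\rm Im}\,M\|^2$. Here ${\rm Tr}(EP)=\|E\|^2+6\,{\rm Tr}(CE)$. The last term cancels against (3.3) in the combination $F$, and we obtain

$$
F=\|E\|^2+\|{\rm Im}\,M\|^2+\tfrac13\|S\|^2+12\,{\rm Str}\,C^2 . \tag{3.5}
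$$

To evaluate the supertrace, put

$$
x_i=g_i^2\,\frac{N_i^2-1}{2N_i},\qquad u_i=N_ix_i=\tfrac12d_ig_i^2 .
$$

The trace of $C^2$ over a bifundamental is $N_iN_j(x_i+x_j)^2$. Over an adjoint it is $d_ig_i^4N_i^2=N_i^2(2x_i)^2+d_ig_i^4$. In the supertrace the ordered pair $(i,j)$ has weight $A_{ij}$. The matrix $A$ is symmetric, and $\sum_jA_{ij}N_j=0$ by (2.1), so only the cross term of $(x_i+x_j)^2$ survives:

$$
{\rm Str}\,C^2=2\,u^TAu+\sum_iA_{ii}\,d_i\,g_i^4 . \tag{3.6}
$$

The second term is non-negative by (2.9). The first can be negative, and it is generically larger by a factor of $N^2$. We now show that the squares in (3.5) compensate for it.

### 3.2. Baryon number

Choose real numbers $\xi_i$ and assign charge $\xi_i-\xi_j$ to the fields in $({\bf N}_i,\overline{\bf N}_j)$. This symmetry acts by $\delta\psi=iQ\psi$ and $\delta\phi^I=\omega_{IJ}\phi^J$, with $Q$ Hermitian and $\omega$ real antisymmetric. Invariance of the Yukawa term means

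$$
i(Q^TY^I+Y^IQ)+Y^J\omega_{JI}=0 .
$$

Multiplying by $Y^{I\dagger}$ and taking the trace gives $2\,{\rm Tr}(QP)=\omega_{IJ}\,{\rm Im}\,M_{IJ}$, or

$$
2\,{\rm Tr}\,(QE)-\omega_{IJ}\,{\rm Im}\,M_{IJ}=-12\,{\rm Tr}\,(QC) . \tag{3.7}
$$

The right hand side does not contain the Yukawa couplings. Expanding $\|E+2Q\|^2+\|{\rm Im}\,M-\omega\|^2\geq0$ and using (3.7), we find

$$
\|E\|^2+\|{\rm Im}\,M\|^2\ \geq\ 24\,{\rm Tr}\,(QC)-4\,{\rm Tr}\,Q^2-\|\omega\|^2 . \tag{3.8}
$$

Adjoint fields are neutral, so the traces on the right receive no correction from the removal of singlets. With $\eta_i=N_i\xi_i$, and using (2.1),

$$
\begin{aligned}
{\rm Tr}\,(QC)&=\sum_{i,j}a_{ij}N_iN_j(\xi_i-\xi_j)(x_i+x_j)=\eta^TBu,\\
{\rm Tr}\,Q^2&=\sum_{i,j}a_{ij}N_iN_j(\xi_i-\xi_j)^2=\eta^T(8-a-a^T)\,\eta,\\
\|\omega\|^2&=\sum_{i,j}b_{ij}N_iN_j(\xi_i-\xi_j)^2=2\,\eta^T(6-b)\,\eta .
\end{aligned}
$$

The right hand side of (3.8) is thus $24\,\eta^TBu-\eta^TK\eta$. The vector $Bu$ has no component in the untwisted sector, and $K$ is invertible on the twisted sectors. We may therefore choose $\eta=12K^{-1}Bu$, which gives

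$$
\|E\|^2+\|{\rm Im}\,M\|^2\ \geq\ 144\,(Bu)^TK^{-1}(Bu) . \tag{3.9}
$$

### 3.3. Absence of fixed lines

Insert (3.6) and (3.9) into (3.5). The quadratic form $144B^TK^{-1}B+24A$ is diagonal in the basis of sectors. It vanishes on the untwisted sector, and on a twisted sector its eigenvalue is the left hand side of (2.5). Let $|A|$ be the non-negative matrix with eigenvalues $|\det_{\bf 4}(1-h)|$. We have shown that *for every $\Gamma$, every $n\geq2$ and all values of the couplings,*

$$
F\ \geq\ 8\,u^T|A|\,u+12\sum_iA_{ii}\,(N_i^2-1)\,g_i^4 . \tag{3.10}
$$

Every term on the right is non-negative by (2.9). If ${\cal N}=0$, we keep the term $i=0$ and use (2.8) to obtain (1.1). A fixed line has $F(\hat g,\hat Y)=0$, so *an ${\cal N}=0$ orbifold theory has no fixed line with $\hat g_0\neq0$.* This proves the "only if" part of our statement.

The scalar potential played no role. In particular, complex double-trace couplings, which provide zeros of the one-loop $\beta$-functions of [13], do not give a fixed line at finite $N$. Keeping the neutral matter fields does not help either, since $C$, $Q$ and $\omega$ vanish on them and the proof is unchanged.

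Often more is true. If an ${\cal N}=0$ group $\Gamma$ is Abelian, or contains a non-trivial element of the center of $SU(4)$, then $a_{ii}=0$ and $A_{ii}\geq2$ at every node. Such a theory has no fixed line at all, even with some gauge couplings switched off.

For general $\Gamma$ some condition like $\hat g_0\neq0$ is necessary. Let $\Gamma$ be the alternating group on five letters, acting through its irreducible ${\bf 4}$. Then

$$
{\bf 4}\otimes{\bf 5}={\bf 3}\oplus{\bf 3}'\oplus{\bf 4}\oplus2\cdot{\bf 5},\qquad
{\bf 6}\otimes{\bf 5}=2\cdot({\bf 3}\oplus{\bf 3}'\oplus{\bf 4}\oplus{\bf 5}),
$$

so $A_{ii}=0$ at the node ${\bf 5}$. The fields charged under this node are those of ${\cal N}=2$ $SU(5n)$ gauge theory with $10n$ flavors. That theory is conformal when all the other fields are free.

The coefficient 12 in (3.10) cannot be improved. The ${\bf Z}_k$ models of [16] have no adjoint matter, so $A_{ii}=2$, and they have equal gauge couplings, so $|A|u=0$. It is found there that $\beta_i=4g^5/\kappa^2$ at the zero of the Yukawa $\beta$-function. This is exactly equality in (3.10), and it provides an independent check of our normalizations.

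## 4. Finite $N$ with supersymmetry

Now let $\Gamma\subset SU(3)$, so that ${\bf 4}={\bf 1}\oplus{\bf 3}$. There are $m_{ij}=a_{ij}-\delta_{ij}$ chiral superfields $\Phi_{ij}$ in $({\bf N}_i,\overline{\bf N}_j)$. We look for a supersymmetric fixed line, specified by the $g_i$ and a superpotential $\frac16W_{IJK}\Phi^I\Phi^J\Phi^K$. In this section capital indices and ${\rm Tr}$ run over the components of the chiral superfields.

We use two standard facts [21,6]. First, the one-loop anomalous dimension matrix is

$$
\kappa\,\gamma^{(1)}_{IJ}=\tfrac12W_{IKL}\overline{W_{JKL}}-2C_{IJ} . \tag{4.1}
$$

Second, there is a scheme in which the following holds to all orders. The $\beta$-function of $W$ is $\gamma\cdot W$, with $\gamma$ acting on each index in turn. When the one-loop gauge coefficient vanishes, the $\beta$-function of $g_i$ is proportional to ${\rm Tr}(C_i\gamma)$.

### 4.1. One loop

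We first show that *for every $n\geq2$ the equation $\gamma^{(1)}=0$ has a solution with all $x_i$ equal and positive.*

The flavor group ${\cal U}=\prod U(m_{ij})$ and its complexification ${\cal G}=\prod GL(m_{ij})$ act on the superpotential. We take $W$ to be a linear combination of the traces ${\rm tr}\,\Phi_{ij}\Phi_{jk}\Phi_{ki}$, with cyclically symmetric coefficients $w/\sqrt n$. Then $\gamma$ commutes with $\prod U(N_i)$ to all orders in perturbation theory. It is therefore a collection of Hermitian $m_{ij}\times m_{ij}$ matrices, which we call a Hermitian flavor matrix.

Define a ${\cal U}$-invariant norm by $\|W\|^2=n^2\|w\|_n^2$. As $n\to\infty$ it tends to a positive definite norm $\|w\|^2_\infty$. The ratio of the two follows from the $SU(N_i)$ completeness relation:

* it is $1$ for couplings which involve three distinct nodes;
* it is $1-N_i^{-2}$ for couplings with one adjoint of $SU(N_i)$, and for totally antisymmetric couplings of three adjoints;
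* it is $(1-N_i^{-2})(1-4N_i^{-2})$ for totally symmetric couplings of three adjoints.

The ratio vanishes only in the last case with $N_i=2$, which requires $n_i=1$. At a node with $n_i=1$ the adjoints come from $\Gamma$-invariant directions in ${\bf C}^3$, and the orbifold superpotential $w_{\rm orb}$ couples them antisymmetrically. So let ${\cal W}$ be the space of those $w$ with no totally symmetric part at such nodes. It is ${\cal G}$-invariant and contains $w_{\rm orb}$, and every $\|\cdot\|_n$ with $2\leq n\leq\infty$ is positive definite on it.

Set $x_i=x$ for all $i$. For a Hermitian flavor matrix $H$ we have

$$
{\rm Tr}\,(CH)=2xn^2\,\ell(H),\qquad \ell(H)=\sum_{i,j}n_in_j\,{\rm tr}\,H_{ij} .
$$

This is exact for the adjoints too, because $d_i\,g_i^2N_i=2xN_i^2$. By (4.1),

$$
\kappa\,{\rm Tr}\,(\gamma^{(1)}H)=\frac1{12}\,\frac{d}{ds}\|e^{sH}W\|^2\Big|_{s=0}-2\,{\rm Tr}\,(CH) . \tag{4.2}
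$$

Hence $\gamma^{(1)}=0$ is equivalent to

$$
\frac{d}{ds}\|e^{sH}w\|_n^2\Big|_{s=0}=48\,x\,\ell(H)\qquad\hbox{for all }H . \tag{4.3}
$$

Following a device used in [22], we adjoin a complex number $z$ on which $\sigma\in{\cal G}$ acts by $\prod_{i,j}(\det\sigma_{ij})^{-n_in_j}$. With $|z|^2=24x$, equation (4.3) says that $(w,z)$ is a critical point of $\|w\|_n^2+|z|^2$ on its ${\cal G}$-orbit in ${\cal W}\oplus{\bf C}$.

The Kempf-Ness theorem [19] concerns a complex reductive group acting linearly on a vector space, with any Hermitian norm invariant under a maximal compact subgroup. It states that an orbit contains a critical point of the norm if and only if the orbit is closed. In our case the group and its representation do not depend on $n$. Only the norm does.

At $n=\infty$ the orbifold couplings have equal $x_i$, and their anomalous dimensions vanish [3,4]. So $w_{\rm orb}$ solves (4.3) at $n=\infty$ for some $z_{\rm orb}\neq0$, and the orbit of $(w_{\rm orb},z_{\rm orb})$ is closed. The same orbit then contains a critical point for each finite $n\geq2$. Since $z\neq0$ everywhere on the orbit, this critical point solves (4.3) with $x=|z|^2/24>0$.

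### 4.2. All orders

That a one-loop solution extends to all orders is the content of [12]. We give the argument in the form we need.

Let $(\hat g,\hat W)$ be the solution just found, and let $\hat C_i$ be the corresponding Casimirs. Let ${\cal U}_0\subset{\cal U}$ be the compact connected group generated by the Hermitian $H$ with

$$
H\cdot\hat W=0,\qquad {\rm Tr}\,(\hat C_iH)=0\quad\hbox{for all }i . \tag{4.4}
$$

Let ${\cal H}$ be the space of Hermitian flavor matrices which commute with ${\cal U}_0$ and are orthogonal, with respect to ${\rm Tr}$, to its generators. For $H\in{\cal H}$ consider the couplings

$$
W=t\,e^H\hat W,\qquad g_i^2=t^2\hat g_i^2\,\big(1-{\rm Tr}\,(\hat C_iH)\big) . \tag{4.5}
$$

They are invariant under ${\cal U}_0$, so $\gamma$ commutes with ${\cal U}_0$.

We have $\gamma/t^2=\gamma^{(1)}(H)+O(t^2)$, with $\gamma^{(1)}(0)=0$. Let $L$ be the linearization of $\gamma^{(1)}$ at $H=0$. From (4.2),

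$$
\kappa\,{\rm Tr}\,\big(H\,L(H)\big)=\tfrac13\|H\cdot\hat W\|^2+2\sum_i\big({\rm Tr}\,\hat C_iH\big)^2 . \tag{4.6}
$$

This is positive for every non-zero $H\in{\cal H}$, because such an $H$ does not satisfy (4.4). The projection of $L$ to ${\cal H}$ is therefore invertible. We can then solve order by order for a power series $H=O(t^2)$ which makes the projection of $\gamma$ to ${\cal H}$ vanish.

The remaining $\gamma$ commutes with ${\cal U}_0$ and is orthogonal to ${\cal H}$, so it is a generator of ${\cal U}_0$. Thus $\gamma\cdot W=0$ and ${\rm Tr}(C_i\gamma)=0$, and all $\beta$-functions vanish. The couplings (4.5) form a fixed line with every $\hat g_i\neq0$. This proves the "if" part of our statement.

The same argument locates the one-loop solution at large $n$. Apply it to (4.3) at fixed $x$, with $1/n^2$ in place of $t^2$ and with the stabilizer of $w_{\rm orb}$ in place of ${\cal U}_0$. Equation (4.3) at $n=\infty$ shows that $\ell$ vanishes on the generators of this stabilizer, so the components of (4.3) along them hold identically. On the new ${\cal H}$ the linearization is $4\|H\cdot w_{\rm orb}\|_\infty^2>0$, and the norm is a polynomial in $1/n^2$. The implicit function theorem gives a solution with

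$$
w=w_{\rm orb}+O(1/n^2),\qquad \hat g_i^2N_i=\frac{2x}{1-N_i^{-2}} .
$$

These are the $1/N^2$ shifts anticipated in [4].

## 5. Comparison with the genus expansion

It remains to see how (3.10) is compatible with the planar result of [4]. Set all $x_i$ equal to $x$. Then $u$ lies in the untwisted sector, and the first term of (3.10) vanishes. We have $d_ig_i^4\geq4x^2$, and $\sum_i|\chi_i(h)|^2$ is the order of the centralizer of $h$. Equation (2.7) therefore gives

$$
F\ \geq\ 48x^2\sum_iA_{ii}=\frac{48x^2}{|\Gamma|}\sum_{hh'=h'h}{\det}_{\bf 4}(1-h) . \tag{5.1}
$$

The individual terms in $F$ are of order $N^2x^2$, so (5.1) is of the order of a diagram with one handle. The sum runs over commuting pairs, which label the twists around a handle. Its summands can have either sign. By (2.8) and (2.9), however, the total is strictly positive whenever supersymmetry is broken. The $1/N^2$ corrections left undetermined in [4] thus never cancel in an ${\cal N}=0$ orbifold, and by (3.10) no shift of the couplings can remove them.

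Our results concern fixed lines which reach the free theory. They do not exclude isolated ${\cal N}=0$ fixed points at non-zero coupling, such as those contemplated in [7,16]. For $n=2,3$ we have not considered Yukawa couplings which violate baryon number. For non-Abelian ${\cal N}=0$ groups we have not classified the fixed lines with $\hat g_0=0$, although (3.10) confines their leading gauge couplings to the nodes with $A_{ii}=0$. Finally, we obtained (5.1) in field theory, and a derivation from the world-sheet with one handle is still lacking.
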